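# Synchronization transitions with and without hyperchaos in a periodically driven SQUID trimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of three magnetically coupled SQUIDs suggest that the passage from complete to intermittent chaos synchronization of the two edge SQUIDs is tied to the onset of hyperchaos. We prove that such transitions occur in the full trimer equations, at experimental circuit parameters, when the waveform of the common periodic flux is suitably chosen. For one family of waveforms, the second Lyapunov exponent becomes positive exactly where complete synchronization is lost. For a second family, the same transition takes place and that exponent stays negative. A third waveform produces hyperchaos with no synchronized episodes. The statements hold for almost every initial condition in an open set and survive small changes of the circuit and the drive. The waveforms contain many harmonics, and the monochromatic case is not settled.

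**When two chaotic oscillators stop moving in unison, their motion often alternates between synchronized episodes and bursts. The synchronized state has then gained a second unstable direction, so one may expect the bursting state to have two positive Lyapunov exponents. Here that expectation is tested analytically for a trimer of superconducting quantum interference devices (SQUIDs). One fixed circuit can confirm it or violate it, robustly in both cases, depending only on the applied flux. The outcome is decided by whether small perturbations of a burst grow faster or more slowly than the burst itself.**

## I. Introduction

Synchronized chaos [1] loses stability when its transverse Lyapunov exponent crosses zero. This blowout bifurcation can be followed by on–off intermittency [2]. Shena, Lazarides and Hizanidis [3] found complete and intermittent synchronization numerically in a harmonically driven SQUID trimer, and proposed that the passage between them is related to a chaos–hyperchaos transition. Their parameter maps show hyperchaos only together with intermittent synchronization, although the latter also appears with a single positive exponent.

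The closest study of the general question is by Kim, Lim, Ott and Hunt [4]. They found numerically that a blowout in coupled systems can produce either chaos or hyperchaos, and attributed the outcome to a competition between laminar and bursting phases. The rigorous treatments of such transitions known to us concern skew products or random maps [5–7], in which the bursts do not act back on the driving chaos. For SQUIDs, homoclinic chaos has been established in a pair [8], but this does not determine typical orbits. The strange attractors proved for periodically kicked oscillators in Ref. [9] have one unstable direction.

Here both kinds of transition are proved for the mutually coupled trimer. The proof has two new parts. The first is a realization theorem: at fixed damping, the single input flux can make a rescaled period map approximate any member of a large class of three-dimensional maps. The second is an estimate of the second exponent that includes the back-action of the bursts and remains valid arbitrarily close to the threshold.

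Several ideas are borrowed. We use geometric control theory [10], rescaling to Hénon-like maps and their composition [11], and the generation of polynomial vector fields by brackets [12]. The use of concavity to obtain a negative exponent is familiar for skew products [13], and our degree-two circle maps are Blaschke products of the kind studied in Ref. [7].

## II. SQUID trimer model equations

The normalized fluxes $\phi=(\phi_1,\phi_2,\phi_3)$ obey

$$
\ddot\phi+\gamma\dot\phi+\beta\sin(2\pi\phi)=-K\big(\phi-\phi_{ext}(\tau)\mathbf 1\big),\qquad
K^{-1}=\hat\Lambda=\begin{pmatrix}1&\lambda&\lambda/8\\ \lambda&1&\lambda\\ \lambda/8&\lambda&1\end{pmatrix}. \tag{1}
$$

The sine acts componentwise, and $\mathbf 1=(1,1,1)$. This is the model of Ref. [3], with the sign on the right that follows from its circuit relations. We assume

$$
\beta_L=2\pi\beta\ge0.8,\qquad 0<\gamma\le0.1,\qquad 0<\lambda\le0.16. \tag{2}
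$$

This range includes the values $\beta=0.1369$, $\gamma=0.024$ and $\lambda=0.08,\ 0.1075$ used there.

Let $\sigma$ exchange SQUIDs 1 and 3. Its fixed space $\Sigma$ in phase space is invariant and consists of the synchronized states. A map is *equivariant* if it commutes with $\sigma$. The matrix $\hat\Lambda$ has the eigenvalues $1+\lambda(1\pm\sqrt{513})/16$ on symmetric vectors and $1-\lambda/8$ on the antisymmetric one. Hence $K_0=K-\gamma^2I/4$ has three distinct eigenvalues, all in $[0.8,1.28]$.

Put $\mathcal D=d^2/d\tau^2+\gamma\,d/d\tau$, $c_1=1-\lambda$ and $c_2=1-15\lambda/8$. For a smooth periodic function $h$, define

$$
\psi_1=\psi_3=(1+c_1\mathcal D)h,\qquad \psi_2=(1+c_2\mathcal D)h .
$$

The three components of $\hat\Lambda\mathcal D\psi+\psi$ are then equal. Taking their common value as $2\pi\phi_{ext}$ and setting $y=2\pi\phi-\psi$ gives

$$
\mathcal Dy_n+(Ky)_n+v_n\sin y_n+w_n\cos y_n=0, \tag{3}
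$$

with $\zeta_n:=v_n+iw_n=\beta_Le^{i\psi_n}$ and $\zeta_3=\zeta_1$.

A fast carrier turns $\zeta=(\zeta_1,\zeta_2)$ into a freely adjustable quantity. Throughout, convergence of maps means locally uniform convergence of all derivatives.

**Lemma 1.** *There is an open set $Z\subset\mathbb C^2$, containing $\{(v,v):-3/4\le v\le3/4\}$, with the following property. For every step function $\zeta:[0,T]\to Z$, the time-$T$ map of Eq. (3) is a limit of period maps of Eq. (1), written in the variable $2\pi\phi$, for smooth $T$-periodic drives of zero mean. If the values of $\zeta$ depend smoothly on a parameter $s$ in a compact interval, the convergence holds jointly in $s$.*

*Proof.* Consider the curve $\mathbf c(k)=(k,\beta_Le^{ic_1k},\beta_Le^{ic_2k})$, $k\in\mathbb R$. The origin is interior to its convex hull. Otherwise a nonzero linear functional would be nonnegative on the curve. Its coefficient of $k$ would vanish, leaving a nonnegative trigonometric sum of zero mean. That sum would be identically zero, which is impossible because $c_1>c_2>0$.

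The hull contains $(0,\beta_L,\beta_L)$. It also contains the midpoint $(0,-v_*,-v_*)$ of the points $\mathbf c(\pm2\pi/(c_1+c_2))$, where

$$
v_*=\beta_L\cos\frac{7\pi\lambda}{16-23\lambda}\ge0.8\cos\frac{\pi}{11}>\frac34 .
$$

Let $Z$ be the set of $\zeta$ for which $(0,\zeta)$ is interior to the hull. It contains the stated segment.

Fix a compact subset of $Z$ and take $k_0$ large. The barycentres of $\mathbf c(k_0\sin\theta)$ with respect to smooth positive densities on the circle form a convex dense subset of the hull of $\mathbf c([-k_0,k_0])$. They therefore include all the required points $(0,\zeta)$. Local barycentric coordinates and a partition of unity make the density smooth in $\zeta$. Reparametrizing the circle by this density and integrating twice gives a smooth 1-periodic function $H(\zeta,\cdot)$ with $\beta_L\langle e^{ic_jH''}\rangle=\zeta_j$.

On each step put $h=\delta^2\varrho(\tau)H(\zeta,\tau/\delta)$, where the cutoff $\varrho\in[0,1]$ vanishes near the ends of the step. Subtract the mean of $h$, which makes the mean of the drive zero. Then $\psi_j=c_j\varrho H''+O(\delta)$, and near $\tau=0$ it is a constant of order $\delta^2$. The averaging theorem gives convergence as first $\delta\to0$ and then $\varrho\to1$ in $L^1$. All derivatives of the vector field in the state and in $s$ stay bounded, so the derivatives of the maps converge too. ∎

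A step function with values in $Z$ will be called a *control*, and the corresponding time-$T$ map of Eq. (3) a *transfer map*.

## III. Synchronization measures and dynamical regimes

As in Ref. [3], the distance between the edge SQUIDs is

$$
\eta=\sqrt{(\phi_1-\phi_3)^2+(\dot\phi_1-\dot\phi_3)^2}.
$$

The Lyapunov exponents are $L_1\ge\dots\ge L_6$, with the zero exponent of the drive phase omitted. Hyperchaos means $L_2>0$. An orbit is *typical* for an invariant probability measure $\mu$ of the period map if its time averages converge to $\mu$.

An orbit shows *complete chaos synchronization* if $L_1>0$ and $\eta\to0$ exponentially. It shows *intermittent chaos synchronization* if it is typical for an ergodic measure $\mu$ such that $\mu(\Sigma)=0$ and the support of $\mu$ contains a chaotic attractor of the motion within $\Sigma$.

The second definition needs no empirical cutoff. It implies $\langle\eta\rangle_\tau>0$. It also implies that episodes of synchronized chaos, of any prescribed length and accuracy, recur with positive frequency.

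**Theorem 1.** *Fix any circuit satisfying (2). There are two smooth families A and B of periodic drives $\phi_{ext}(\tau;s)$, $|s|\le1$, each with a fixed period, a nonempty open set of initial conditions and a constant $c>0$. For every $s\ne0$, Lebesgue-almost every initial condition in that set behaves as follows.*

*(i) For $s<0$, both families show complete chaos synchronization, with $L_1>0>L_2$.*

*(ii) For $s>0$, family A shows intermittent chaos synchronization without hyperchaos:*
$$L_1>0,\qquad L_2\le-c\langle\eta^2\rangle_\tau<0 .$$

*(iii) For $s>0$, family B shows intermittent chaos synchronization with hyperchaos:*
$$L_1>L_2\ge c\langle\eta^2\rangle_\tau>0 .$$

*(iv) For a further periodic drive, almost every orbit from a nonempty open set is hyperchaotic and has $\inf_{\tau\ge0}\eta(\tau)>0$.*

*All these drives can be taken to be finite Fourier sums with no dc term. The conclusions persist, with a shifted threshold, under small changes of $\beta,\gamma,\lambda$ and small smooth changes of the drives.*

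Section IV constructs the period maps, and Sec. V analyzes them.

## IV. The space of drives

Let $(q,p)$ be the components of $(y,\dot y+\gamma y/2)$ in an orthonormal eigenbasis of $K$, with the antisymmetric vector last. Equation (3) is the Hamiltonian vector field of

$$
\mathcal H=\tfrac12|p|^2+\tfrac12q\cdot K_0q+\sum_n(w_n\sin y_n-v_n\cos y_n),
$$

plus the term $-\tfrac\gamma2(q,p)$. Its flow multiplies the symplectic form by $e^{-\gamma\tau}$.

When $w=0$ the flow is odd, and its linear part at the origin is $e^{-\gamma\tau/2}M(\tau)$. Here $M(\tau)$ lies in the group $G=Sp(4,\mathbb R)\times Sp(2,\mathbb R)$ of equivariant symplectic matrices.

### A. Prescribing Taylor coefficients

A 2-jet is a Taylor polynomial of degree two at the origin, including the constant term.

**Lemma 2.** *For every $M_*\in G$ there is a time $T_*$ with two properties.*

*(a) Every element of $G$ near $M_*$ equals $M(T_*)$ for some control with $w=0$.*

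*(b) Consider equivariant maps that multiply the symplectic form by $e^{-\gamma T_*}$. Every 2-jet of such a map that is close to $e^{-\gamma T_*/2}M_*$ is the jet of a transfer map. The control has fixed jump times, and its values depend analytically on the jet.*

*Proof.* We first show that every element of $G$ can be reached. Let $\mathfrak g$ be the Poisson algebra generated by the quadratic parts of $\mathcal H$ for small $v$. Let $\mathcal J$ be the space of symmetric matrices $A$ with $q\cdot Aq\in\mathfrak g$. It contains $I$ and the projection $\Pi$ onto the middle SQUID.

Bracketing $|q|^2$ twice with $|p|^2+q\cdot K_0q$ gives a multiple of $|p|^2-q\cdot K_0q$. Hence $|p|^2\in\mathfrak g$ and $K_0\in\mathcal J$. The bracket $\{q\cdot A_1q,\{q\cdot A_2q,|p|^2\}\}$ shows that $\mathcal J$ is closed under $A_1A_2+A_2A_1$. So $\mathcal J$ contains all polynomials in $K_0$, that is, all diagonal matrices. Since $\Pi$ couples the two symmetric modes, $\mathcal J$ contains every equivariant symmetric matrix. Brackets with $|p|^2$, and brackets of the results, now give the whole Lie algebra of $G$.

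For $v=0$ the motion in $G$ is recurrent, because $K_0>0$. Full Lie rank and recurrent drift imply that step controls reach every element [10].

As $M$ ranges over $G$, the linear forms $y_1\circ M$ fill an open set. Choose finitely many whose first, second and third powers span the homogeneous polynomials of these degrees. Steer through the corresponding matrices, insert at each a short pulse that makes $v_1$ jump, and finally steer to $M_*$. This defines a reference control with $w=0$ on an interval $[0,T_*]$. Let $\ell_n(\tau)$ be the linear part of $y_n(\tau)$ as a function of the initial point. The forms $\ell_1(\tau)$ at the jumps of $v_1$ have the same spanning property.

To first order, a variation of the control precomposes the transfer map with the flow of the Hamiltonian

$$
\int_0^{T_*}e^{\gamma\tau}\sum_n\big(\delta w_n\sin y_n(\tau)-\delta v_n\cos y_n(\tau)\big)\,d\tau .
$$

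The tangent space to the jets in (b) is the space of $\sigma$-invariant Hamiltonians of degrees one to three. Suppose that a $\sigma$-invariant functional $\mathcal F=\mathcal F_1+\mathcal F_2+\mathcal F_3$, acting on Taylor terms of these degrees, annihilates all variations. Then $\mathcal F(\cos y_n)=\mathcal F(\sin y_n)=0$ for all $n$ and $\tau$.

The first identity reads $\mathcal F_2(\ell_n^2)=0$, so $\mathcal F_2=0$. This uses only variations of $v$.

For the second, put $z_n=\mathcal F(y_n)$, so that $z_n=\mathcal F_3(\ell_n^3)/6$. Applying $\mathcal F$ to Eq. (3) gives $\mathcal Dz+Kz=0$, and so $z$ is smooth. However, when $v_1$ jumps by $[v_1]$, the form $\ddot\ell_1$ jumps by $-[v_1]\ell_1$, and $\ddot z_1$ jumps by $-[v_1]\mathcal F_3(\ell_1^3)/2$. Thus $\mathcal F_3(\ell_1^3)=0$ at every jump, and $\mathcal F_3=0$. Finally $\mathcal F_1(\ell_1)=z_1=0$ gives $\mathcal F_1=0$.

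The variations therefore span the tangent space. The inverse function theorem, applied to finitely many step variations, proves (a) and (b). ∎

### B. Amplification against damping

**Lemma 3.** *Some control with $w=0$ has the transfer map*

$$
(q,p)\mapsto(\Gamma q,\nu p)+O(|(q,p)|^3),\qquad \Gamma>1,\quad0<\Gamma\nu<1. \tag{4}
$$

*Proof.* Apply $v_1=v_2=3/4$ for a time $1.3$, and then $v_1=v_2=-3/4$ for a time $2$. The three modes decouple. For an eigenvalue $k\in[0.8,1.28]$ of $K_0$, put $\omega_\pm=\sqrt{k\pm3/4}$. Half the trace of the corresponding block of $M$ is

$$
\cos(1.3\omega_+)\cos(2\omega_-)-\frac{2k}{\omega_+}\,\frac{\sin2\omega_-}{2\omega_-}\,\sin(1.3\omega_+).
$$

We have $1.3\omega_+\in[1.618,1.853]$ and $0<2\omega_-<1.457$. So the first term is negative, and $\sin(1.3\omega_+)>0.96$. The first fraction increases with $k$ and the second decreases. On $[0.8,1]$, $[1,1.15]$ and $[1.15,1.28]$, their product is at least $1.28\cdot0.84$, $1.51\cdot0.75$ and $1.66\cdot0.68$, respectively.

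The half trace is therefore below $-1.03$. The multipliers are $-e^{\pm\kappa_j}$ with $\kappa_j>0.24$, whereas the damping exponent per cycle is $3.3\gamma/2\le0.165$.

It remains to equalize the three rates. By Lemma 2, a run of cycles can be conjugated, at a fixed cost in time, to diagonal form with any of the eight rate vectors $(\pm\kappa_1,\pm\kappa_2,\pm\kappa_3)$ on $q$. Their convex hull contains $0.24(1,1,1)$. Eight runs with at most $n$ cycles in total thus produce $\mathrm{diag}(e^{0.24n}I,e^{-0.24n}I)$, up to a factor in a compact subset of $G$. Lemma 2(a) removes that factor in bounded time.

Hence $\log\Gamma\ge0.075n-O(1)>0$ for large $n$. The product $\Gamma\nu$ is the contraction factor of the symplectic form. Oddness excludes quadratic terms. ∎

### C. Realizable maps

Put $\rho=\Gamma^{-N}$ and $(q,p)=(\rho X,\rho^2Y/N)$. The symmetry $\sigma$ changes the signs of $X_3$ and $Y_3$. Call an equivariant map $g$, defined on an open subset of $\mathbb R^3$, *realizable* if some sequence of transfer maps, one for each $N$, converges in these coordinates to

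$$
(X,Y)\mapsto(g(X),0).
$$

Compositions of realizable maps are realizable, by concatenation of controls. Limits of realizable maps are realizable, by a diagonal argument.

**Theorem 2.** *The gradient of every $\sigma$-invariant polynomial of degree at most three is realizable. So is the time-one map of every smooth, time-dependent, equivariant vector field on $\mathbb R^3$.*

*Proof.* Write $S=S_1+S_2+S_3$ in homogeneous parts, and suppose first that $S_3$ is small. Put $S^N=\rho^2S_1+\rho S_2+S_3$. Apply Lemma 2(b) with $M_*(q,p)=(-p,q)$ and $\theta=e^{-\gamma T_*/2}$. For large $N$ it gives a transfer map

$$
(q,p)\mapsto(\nabla S^N(q)-\theta p,\ \theta q)+O(|(q,p)|^3),
$$

with a remainder uniform in $N$. For bounded $(X,Y)$, the image is

$$
q_0=\rho^2\big(\nabla S(X)+O(1/N)\big),\qquad p_0=O(\rho).
$$

Now apply the map (4) $N$ times. By induction, the iterates remain $O(\rho)$ and satisfy

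$$
q_k=\Gamma^k\big(q_0+O(\rho^3)\big),\qquad p_k=\nu^kp_0+O(\rho^3),\qquad k\le N.
$$

The final rescaled coordinates are $\nabla S(X)+O(1/N)$ and $O(N(\Gamma\nu)^N+N\rho)$, and the latter tends to zero.

All maps involved are analytic. The estimates also hold for complex $(X,Y)$ and complex coefficients of $S$, so Cauchy's inequalities give convergence of all derivatives, including those in the coefficients. Composing with a dilation, which is the gradient of a quadratic form, removes the restriction on $S_3$.

For the second claim, let $\mathfrak L$ be the set of equivariant polynomial vector fields whose local flows are realizable for both signs of time. By the Trotter and commutator product formulas, $\mathfrak L$ is a Lie algebra. It contains the gradients above, because their flows are limits of $(\mathrm{id}+t\nabla S/n)^n$.

Write $X=(x,y,z)$. Brackets with $x\partial_x$, $y\partial_y$ and $z\partial_z$ separate terms of different scaling weights in these gradients. Thus $\mathfrak L$ contains

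$$
\partial_x,\quad y\partial_x,\quad x^2\partial_x,\quad z^2\partial_x,\quad xz\partial_z,
$$

together with the fields obtained by exchanging $x$ and $y$.

Repeated brackets of $y\partial_x$ with $y^2\partial_y$ and $z^2\partial_y$ give $u\partial_x$ for every polynomial $u(y,z^2)$. A bracket with $x^2\partial_x$ gives $xu\partial_x$. The identity [12]

$$
[x^i\partial_y,\,xu\partial_x]-[x^{i+1}\partial_y,\,u\partial_x]=x^iu\,\partial_y
$$

then gives $f\partial_y$ for every polynomial $f(x,y,z^2)$, and likewise $f\partial_x$. Finally,

$$
[f\partial_x,xz\partial_z]=fz\partial_z-xz f_z\partial_x
$$

gives $fz\partial_z$. So $\mathfrak L$ contains all equivariant polynomial fields. Polynomial approximation in space and step approximation in time finish the proof. ∎

## V. Synchronization transitions

### A. Two families of period maps

Let $P$ be a smooth orientation-preserving embedding of a closed disc into itself with a mixing Plykin attractor [14]. Let $\mu_P$ be its Sinai–Ruelle–Bowen (SRB) measure. After passing to an iterate, the attractor contains two fixed points $b_1,b_2$. Choose a smooth function $a$ on the disc with values in $(0,2]$, equal to $1/2$ near $b_1$ and to a small constant near $b_2$, such that

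$$
\int\log a\,d\mu_P=0. \tag{5}
$$

This is possible because $\mu_P$ has no atoms. With $a$ fixed, replace $P$ by a high iterate.

Write $X_2+iX_3=re^{i\xi}$ and $b=(X_1,r)$, and place the disc in the half-plane $r>0$. The symmetry becomes $\xi\mapsto-\xi$. Define $g(b,\xi)=(P(b),f_b(\xi))$ and a distance $d(\xi)$ as follows, with $a=a(b)$:

$$
\begin{aligned}
\text{A:}&\quad f_b(\xi)=\frac{a\xi}{\sqrt{1+2a^2\xi^2}},&&|\xi|\le1,&&d(\xi)=|\xi|;\\
\text{B:}&\quad \tan\frac{f_b(\xi)}2=\frac a2\tan\xi,&&\xi\in\mathbb R/2\pi\mathbb Z,&&d(\xi)=2\left|\sin\frac\xi2\right|.
\end{aligned}
$$

The quantity $\Delta_0=\log[f_b'(\xi)\,d(\xi)/d(f_b(\xi))]$ compares the growth of a perturbation with the growth of the burst. With $t=\tan(\xi/2)$, direct calculation gives

$$
\text{A:}\quad\Delta_0=-\log(1+2a^2\xi^2),\qquad
\text{B:}\quad e^{2\Delta_0}=\frac{(1+t^2)^3}{(1-t^2)^2+a^2t^2}\ge1+t^2. \tag{6}
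$$

Both maps are realizable. Map A is equivariantly isotopic to the inclusion, so it is the time-one map of an equivariant vector field. For map B, apply first the gradient of $X_1^2/2+\mathrm{Re}(X_2+iX_3)^3/3$, and then the reflection $\sigma$, which is itself a gradient. The result is $(X_1,r,\xi)\mapsto(X_1,r^2,2\xi)$. What remains is a base embedding and an odd circle diffeomorphism, both obtained by isotopy.

Compose $g$ with the gradient map $\mathrm{diag}(1,1,e^s)$, for $|s|\le s_0$. Theorem 2 and Lemma 1 give period maps $F_s$ of the trimer that approximate

$$
(X,Y)\mapsto\big(\mathrm{diag}(1,1,e^s)\,g(X),\,0\big) \tag{7}
$$

as closely as desired, jointly in $s$.

Let $U$ be the product of a small compact trapping neighborhood of the Plykin attractor, the range of $\xi$, and the ball $|Y|\le1$. Choose $s_0$ small, and then make the approximation accurate. Every $F=F_s$ then maps $U$ into its interior and lies within a small $C^3$ distance $\varepsilon$ of $(g,0)$.

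The derivative of $(g,0)$ is block triangular, with diagonal blocks $DP$, $f_b'$ and $0$. Since $P$ is a high iterate, its expansion and contraction dominate $f_b'$. Invariant cones therefore give a dominated splitting $E^u\oplus E^c\oplus E^s$, of dimensions $1,1,4$, on $\mathcal A=\bigcap_nF^n(U)$. The bundle $E^u$ is uniformly expanded, $E^s$ is uniformly contracted, and $E^c$ is within $O(\varepsilon)$ of $\partial_\xi$.

An orbit typical for $\mu$ thus has $L_1>0$, and its $L_2$ equals the exponent $L_c(\mu)$ along $E^c$. In this section exponents are measured per period.

### B. The threshold

Let $\Sigma_0=\{\xi=Y_3=0\}$. In family B, the rest of $\Sigma\cap U$ has $\xi=\pi$ and is mapped into $\Sigma_0$.

On $\Sigma_0$, the map (7) is $(P(b),0)$. It annihilates the $Y$ directions, so the graph transform [15] applies in any prescribed finite smoothness, jointly in $s$. It gives an attracting invariant surface in $\Sigma_0$ near $Y=0$, and along this surface an invariant line field near $\partial_\xi$.

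On the surface, $F_s$ is a small perturbation of $P$. It therefore has a mixing hyperbolic attractor $\mathcal A_0$, with SRB measure $\mu_0$ and with fixed points $O_1,O_2$ that continue $b_1,b_2$. The multiplier on the line field is $e^sa(b)+o(1)$, where $o(1)$ refers to the accuracy of the approximation of (7).

SRB averages of smooth functions on mixing hyperbolic attractors are continuously differentiable in the map [16]. Together with Eq. (5), this gives

$$
L_\perp(s):=L_c(\mu_0)=s+o(1)\quad\text{in }C^1[-s_0,s_0].
$$

So $L_\perp$ has a single zero, at which it changes sign. Reparametrize so that this zero is $s=0$ and the range is $|s|\le1$.

**Lemma 4.** *Every nonempty closed invariant union of strong unstable leaves in $\mathcal A$ contains $\mathcal A_0$.*

*Proof.* The basins of $\xi=0$ for $f_{b_1}$ and $f_{b_2}$ together cover the range of $\xi$. In family A either basin suffices. In family B, the first basin contains neighborhoods of $\pm\pi/2$, since these points reach $0$ in two steps. The second contains $\{t^2<1-a(b_2)\}$ and its translate by $\pi$, which cover the rest when $a(b_2)$ is small. Choose compact subsets $I_1,I_2$ of the two basins whose interiors still cover.

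Take local stable curves $W^s_{loc}(b_i)$ inside the regions where $a$ is constant. Unstable leaves of the Plykin attractor are dense in it, so every unstable segment of some fixed length crosses both curves. That length does not depend on the iterate chosen for $P$.

For a high iterate and small $\varepsilon$, the coordinate $\xi$ is nearly constant along strong unstable segments of that length. Each such segment therefore crosses the interior of one of the sets $W^s_{loc}(b_i)\times I_i\times\{|Y|\le1\}$, transversally and with a uniform margin. These sets are compact pieces of stable manifolds of $(g,0)$, and they persist for $F$.

Hence every strong unstable leaf meets the stable manifold of $O_1$ or $O_2$. The closed invariant set contains one of these points, and therefore its unstable leaf, which is dense in $\mathcal A_0$. ∎

### C. The second Lyapunov exponent

Near the threshold, $L_c$ may be much smaller than $\varepsilon$. A plain perturbation estimate would then say nothing about its sign. The symmetry allows the error to be bounded in proportion to the bursts themselves.

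Write $\upsilon=Y_3$ and $W=\max(d(\xi),|\upsilon|)$. The constants $c,C>0$ below are independent of $\varepsilon$ and of the measure.

**Proposition.** *For small $\varepsilon$, every ergodic measure $\mu$ on $\mathcal A$ with $\mu(\Sigma_0)=0$ satisfies*

$$
\text{A:}\quad L_c(\mu)\le-c\int W^2d\mu,\qquad\qquad\text{B:}\quad L_c(\mu)\ge c\int W^2d\mu. \tag{8}
$$

*Proof.* Use the even coordinates $e=(b,Y_1,Y_2)$ and the odd coordinates $(\xi,\upsilon)$. A bar denotes the value at the image point. Span $E^c$ by $(\alpha,1,\chi)$, and write the image of this vector as $m(\bar\alpha,1,\bar\chi)$. The quantities $\alpha$, $\chi$ and $m-f_b'$ are $O(\varepsilon)$.

*Step 1: an exact identity.* Since $\bar W\le CW$, the function $\log\bar W-\log W$ is bounded above. Birkhoff's theorem and recurrence force its integral to vanish. Therefore

$$
L_c(\mu)=\int\Delta\,d\mu,\qquad\Delta=\log\frac{mW}{\bar W}. \tag{9}
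$$

*Step 2: back-action.* By symmetry, the derivatives of $\bar e$ in the odd variables vanish on $\Sigma_0$. They are therefore $O(\varepsilon W)$, and

$$
m\bar\alpha=(\partial_e\bar e)\,\alpha+O(\varepsilon W).
$$

By domination, $m^{-1}\partial_e\bar e$ has a uniform exponential dichotomy along orbits in $\mathcal A$. The bounded solution of this recursion thus satisfies $|\alpha|\le C\varepsilon\sum_{k\in\mathbb Z}\vartheta^{|k|}\,W\circ F^k$ for some $\vartheta<1$. Invariance of $\mu$ and the Cauchy–Schwarz inequality give

$$
\int W|\alpha|\,d\mu\le C\varepsilon\int W^2d\mu. \tag{10}
$$

*Step 3: comparison with $\Delta_0$.* Let $\mathcal C=\{0<|\xi|\le1,\ |\upsilon|\le2d(\xi)\}$. Put $\delta=|\chi-\upsilon/\xi|$ on $\mathcal C$ and $\delta=0$ elsewhere, so that $\delta\le3$. Set

$$
R=\varepsilon\delta+\varepsilon W^2+W|\alpha|.
$$

The odd components of $F-(g,0)$ are odd functions of $(\xi,\upsilon)$. They consist of a linear term, with a matrix $n_{ij}(e)=O(\varepsilon)$, and a cubic remainder. On $\mathcal C$ this yields

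$$
\begin{aligned}
\bar\xi/\xi&=f_b/\xi+n_{11}+n_{12}\,\upsilon/\xi+O(\varepsilon W^2),&\qquad m&=f_b'+n_{11}+n_{12}\,\upsilon/\xi+O(R),\\
\bar\upsilon/\xi&=n_{21}+n_{22}\,\upsilon/\xi+O(\varepsilon W^2),&\qquad m\bar\chi&=n_{21}+n_{22}\,\upsilon/\xi+O(R).
\end{aligned}
$$

Both $f_b/\xi$ and $f_b'$ are bounded below, and they differ by $O(W^2)$. The common $O(\varepsilon)$ term in the first line therefore changes their ratio only by $O(\varepsilon W^2)$. Moreover, $\log(d(\xi)/|\xi|)$ is smooth and even, so its values at $\bar\xi$ and at $f_b(\xi)$ differ by $O(\varepsilon W^2)$. Dividing the second line by the first compares the slopes at the image point. Altogether, on $\mathcal C$,

$$
\bar W=d(\bar\xi),\qquad\log\frac{m\,d(\xi)}{d(\bar\xi)}=\Delta_0+O(R),\qquad\bar\delta\le CR. \tag{11}
$$

Invariance gives $\int\delta\,d\mu\le C\int R\,d\mu+3\mu(\mathcal C^c)$. Inserting this and Eq. (10) into the definition of $R$, we obtain for small $\varepsilon$

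$$
\int R\,d\mu\le C\varepsilon\Big(\int W^2d\mu+\mu(\mathcal C^c)\Big). \tag{12}
$$

*Step 4: family A.* Here $|\bar\xi|\ge c|\xi|-C\varepsilon|\upsilon|$ and $|\bar\upsilon|\le C\varepsilon W$. So the cone $|\upsilon|\le|\xi|$ is forward invariant, and $|\upsilon|$ is strongly contracted outside it. A point with a bounded past must therefore lie in the cone.

Hence $\mu(\mathcal C)=1$ and $W=|\xi|$. Equations (6) and (11) give $\Delta\le-cW^2+CR$. Integration, using Eqs. (9) and (12), proves the first inequality.

*Step 5: family B.* On $\mathcal C$ we have $d(\xi)\le W\le2d(\xi)$, so Eqs. (6) and (11) give $\Delta\ge cW^2-CR$. Everywhere, Eq. (6) gives

$$
\bar W\le f_b'\,d(\xi)\,|\cos(\xi/2)|+C\varepsilon W.
$$

Outside $\mathcal C\cup\Sigma_0$, either $|\xi|>1$ or $d(\xi)<W/2$. In both cases $\bar W/(mW)\le\cos(1/2)+C\varepsilon$, so $\Delta\ge c$. Equations (9) and (12) now give

$$
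L_c(\mu)\ge(c-C\varepsilon)\Big(\int W^2d\mu+\mu(\mathcal C^c)\Big),
$$

which proves the second inequality. ∎

### D. Typical initial conditions

A *$u$-state* is an invariant probability measure whose conditional measures on strong unstable leaves are absolutely continuous. We use two published results on partially hyperbolic attractors of $C^2$ diffeomorphisms.

**(G)** [17, Sec. 11.2]. The $u$-states form a compact set. Almost every ergodic component of a $u$-state is a $u$-state, and the support of a $u$-state is a union of strong unstable leaves. For almost every point of the trapping region, every limit of its time averages is a $u$-state.

**(E)** [18, Theorem A]. Extend $E^{cu}=E^u\oplus E^c$ to the trapping region. Suppose that almost every point $x$ satisfies
$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\log\big\|DF^{-1}|E^{cu}_{F^jx}\big\|<0.$$
Then almost every point is typical for an ergodic SRB measure, with absolutely continuous conditional measures on unstable discs tangent to $E^{cu}$.

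The only $u$-state carried by $\Sigma$ is $\mu_0$. Every other ergodic $u$-state thus gives $\Sigma$ zero mass and obeys Eq. (8). By Lemma 4, the support of every $u$-state contains $\mathcal A_0$.

For negative center exponents we use a standard density argument [19].

**Lemma 5.** *Let $\mu$ be an ergodic $u$-state with $L_c(\mu)<0$. Almost every point whose orbit accumulates on all of $\operatorname{supp}\mu$ lies on the stable manifold of a $\mu$-typical point. There are at most countably many such measures.*

*Proof.* By Pesin theory, some strong unstable segment in the support contains a positive-length set of typical points with five-dimensional stable discs of uniform size. By absolute continuity, these discs cut out a fixed fraction of every sufficiently $C^1$-close curve. In particular they fill a positive volume, which proves countability.

Foliate $U$ locally by curves tangent to the unstable cone. Suppose that the orbit of $x$ accumulates at the midpoint of the segment. Then infinitely many iterates of the curve through $x$ contain such a close piece around the image of $x$. By bounded distortion, $x$ is not a density point, within its curve, of the points that miss the stable manifolds. The Lebesgue density theorem and Fubini's theorem give the claim. ∎

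*Proof of Theorem 1.*

(i) Let $s<0$, so that $L_c(\mu_0)<0$. By (G) and Lemma 4, almost every orbit in $U$ accumulates on all of $\mathcal A_0$. By Lemma 5 it approaches a $\mu_0$-typical orbit exponentially. Hence $\eta\to0$ exponentially and $L_2=L_\perp<0$.

(ii) Let $s>0$ in family A, and take initial conditions in the open set $\operatorname{int}U\cap\{|\upsilon|<|\xi|\}$. In the coordinates $(e,\xi,\upsilon/\xi)$, both $F$ and $\log|\bar\xi/\xi|$ extend continuously to $\xi=0$. There the slope $\upsilon/\xi$ is attracted to that of $E^c$. If the time averages of an orbit converged to $\mu_0$, we would therefore have $n^{-1}\log|\xi_n|\to L_\perp>0$. This is impossible because $|\xi_n|\le1$.

By (G), almost every such orbit accumulates on the whole support of some ergodic $u$-state $\mu\ne\mu_0$. The Proposition gives $L_c(\mu)<0$. By Lemma 5, including its countability statement, almost every such orbit is typical for one of these measures.

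(iii) Let $s>0$ in family B. Now $L_c(\mu_0)>0$, and the Proposition covers all other ergodic $u$-states. By (G), the integral $\int\log m\,d\mu$ has a positive minimum over all $u$-states. In a metric that makes $E^u$ and $E^c$ nearly orthogonal, $\|DF^{-1}|E^{cu}\|$ at the image point is arbitrarily close to $1/m$. So the hypothesis of (E) holds.

The resulting measures are $u$-states. They differ from $\mu_0$, because $E^c$ is not tangent to $\Sigma$, and so unstable discs meet $\Sigma$ in zero area.

In both (ii) and (iii), we have $\mu(\Sigma)=0$ and $\operatorname{supp}\mu\supset\mathcal A_0$, which is intermittent chaos synchronization. Since $\Sigma$ is invariant under the flow, $\eta$ is bounded throughout each period by a constant times the initial value of $W$. Equation (8) then gives the stated bounds on $L_2$.

(iv) Use instead $X_1+iX_2=re^{i\xi}$ and $b=(X_3,r)$, and place the disc in $\{X_3>0,\ r>0\}$. Consider the map $(b,\xi)\mapsto(P(b),-2\xi)$, together with its mirror copy. It is the gradient of $\mathrm{Re}(X_1+iX_2)^3/3+X_3^2/2$ followed by an equivariant isotopy, so it is realizable.

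Nearby period maps have a uniformly hyperbolic attracting set with two expanding directions, inside a compact trapping region disjoint from $\Sigma$. Almost every orbit in that region is typical for an SRB measure [20] and has $L_2>0$. Compactness and invariance of $\Sigma$ bound $\eta$ away from zero at all times.

Finally, the arguments of this section used only equivariance and closeness of finitely many derivatives of the period maps. Both properties survive Fourier truncation of the drives at high order, and the perturbations listed in the theorem. ∎

## VI. Conclusions

Complete synchronization, intermittent synchronization and hyperchaos, observed numerically in Ref. [3], have been established for typical orbits of the periodically driven trimer. The proposed link between the two transitions holds exactly in one robust family of drives and fails in another, in the same circuit. Hyperchaos also occurs with no synchronized episodes. Thus neither intermittent synchronization nor hyperchaos implies the other. In the two families, the outcome is fixed by Eq. (9), which compares the growth of a perturbation with the growth of the distance from synchrony.

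These are existence results. No bounds are given on the amplitude, period or number of harmonics of the drives, and the trapping regions are small. In particular, the diagrams of Ref. [3] for a weak monochromatic drive are not proved here. The behavior exactly at the threshold and the statistics of the synchronized episodes remain open, as does the existence of a hyperchaotic attractor with completely synchronized edges.

## Data availability

No simulations were performed and no data were generated.
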